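\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Arithmetical completeness theorems for intermediate logics and their provability logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\CPC}{\mathsf{CPC}}
\newcommand{\KC}{\mathsf{KC}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\iGL}{\mathsf{iGL}}
\newcommand{\iGLO}{\mathsf{iGLO}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\Prov}{\mathrm{Prov}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Trig}{\mathrm{Trig}}
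\newcommand{\bit}{\mathrm{bit}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\num}{\overline}
\newcommand{\val}[1]{\lVert#1\rVert}
\newcommand{\cat}{{}^\frown}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LA}{\mathcal{L}_A}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\maketitle

\begin{abstract}
For an intermediate logic $L$, let $\HA(L)$ be Heyting Arithmetic together with all arithmetical instances of theorems of $L$.
De Jongh, Verbrugge, and Visser proved that the propositional logic of $\HA(L)$ is exactly $L$ if $L$ has the finite frame property, and left the general case open.
We prove that this holds for every intermediate logic, and that one substitution of $\Pi_2$ sentences works for all of them.

We then extend the theorem to the modal language.
For every recursively enumerable $L$, we axiomatize the provability principles common to all $\Sigma_1$ numerations of extensions of $\HA(L)$.
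The resulting logic is obtained from the intuitionistic G\"odel--L\"ob logic $\iGL$ by adding $L$ and one rule, which cannot be omitted in general.
If $L$ is decidable, then this logic is decidable and is the provability logic of a single numeration of $\HA(L)$.
\end{abstract}

\section{Introduction}

De Jongh's theorem \cite{deJ} states that a propositional formula is provable in the intuitionistic propositional calculus $\IPC$ if and only if all of its arithmetical instances are provable in Heyting Arithmetic $\HA$.
Smory\'nski \cite{Smo} proved the theorem by attaching models of Peano Arithmetic $\PA$ to the nodes of a finite tree.
Friedman \cite{Fri} showed that a single substitution refutes all non-theorems of $\IPC$ at once (see also \cite{JV}).

The same question arises for every logic $L$ between $\IPC$ and the classical propositional calculus $\CPC$.
Let $\HA(L)$ be obtained from $\HA$ by adding all arithmetical instances of theorems of $L$.
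The logic $L$ is said to have the \textit{de Jongh property} if it satisfies the following condition:
\begin{description}
	\item [dJ:] If $L \nvdash A$, then some arithmetical instance of $A$ is unprovable in $\HA(L)$.
\end{description}
De Jongh, Verbrugge, and Visser \cite{JVV} proved that every intermediate logic with the finite frame property has the de Jongh property.
They left open whether the hypothesis can be dropped, and to our knowledge this has remained open.
The difficulty is that some intermediate logics are not complete for any class of Kripke frames (Shehtman \cite{She}).
A countermodel must then come with a restricted algebra of admissible sets.
The quantifiers of arithmetic produce infinite unions and intersections, which need not be admissible, and at which $L$ may fail.

Solovay's theorem \cite{Sol} is a modal counterpart of de Jongh's theorem.
It says that $\GL$ is the logic of the usual provability predicate of $\PA$.
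The intuitionistic version $\iGL$ of $\GL$ is sound but incomplete for the usual provability predicate of $\HA$.
Ardeshir and Mojtahedi \cite{AM} determined the $\Sigma_1$-provability logic of $\HA$ by combining Solovay's functions with Smory\'nski's models, and Mojtahedi \cite{Moj} axiomatized the full provability logic of $\HA$.
Visser and Zoethout \cite{VZ} proved the arithmetical completeness of $\iGL + (A \to \Box A)$.
See Sato \cite{Sat} for a recent survey.

In the classical setting, Solovay's method has been carried beyond Kripke semantics.
Kogure and Kurahashi \cite{KK} embedded monotonic neighborhood models into arithmetic, and further non-normal logics were treated in \cite{Kog,KK2}.
In \cite{KK}, the provability predicate is constructed together with the Solovay function.
It lists the ordinary theorems until the function moves, and afterwards it lists what the chosen countermodel prescribes.
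Moreover, the function reacts not only to refutations of its own values, but also to proofs that conflict with the intended behavior of the predicate.

Can this method reach intermediate logics that have no Kripke semantics, let alone the finite frame property?
We show that it can.
Our main results are the following:
\begin{enumerate}
	\item Every intermediate logic has the de Jongh property, and one substitution of $\Pi_2$ sentences witnesses this for all logics and all formulas (Theorem \ref{UdJ}).
	The property persists when excluded middle for $\Sigma_n$ formulas is added to $\HA$ (Theorem \ref{Semi}).
	\item For every recursively enumerable intermediate logic $L$, the modal principles valid for all $\Sigma_1$ numerations of extensions of $\HA(L)$ form an explicitly axiomatized logic $\iGLO(L)$ (Corollary \ref{ACT}).
	If $L$ is decidable, then $\iGLO(L)$ is decidable and is the provability logic of one numeration of $\HA(L)$ (Corollary \ref{UACT}).
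\end{enumerate}
The $\Box$-free fragment of the second result is the de Jongh property for recursively enumerable logics.
Its cases $L = \IPC$ and $L = \CPC$ give $\iGL$ and $\GL$, respectively.

We do not embed the infinite countermodel itself into arithmetic.
The Solovay function records only which of finitely many variables are true, and infinitely many nodes share the same classical model.
As a result, each arithmetical formula takes only finitely many truth values as its parameters vary, and so the quantifiers never lead out of the admissible sets.
This is the new point in our proofs.
The use of classical models definable in one another is due to Smory\'nski, and also underlies \cite{JVV}.
The tailored provability predicate and the second trigger are adapted from \cite{KK}.
The additional rule of $\iGLO(L)$ is a form of the witness comparison studied by Guaspari and Solovay \cite{GS}.

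The paper proceeds as follows.
Section \ref{Sec:Pre} fixes notation and prepares our Solovay functions.
In Section \ref{Sec:KM}, we construct Kripke models of $\HA(L)$, and in Section \ref{Sec:dJ}, we use them to prove the de Jongh property.
Section \ref{Sec:ML} introduces the logics $\iGLO(L)$, and Section \ref{Sec:AC} proves their arithmetical completeness.
Some remaining problems are listed in Section \ref{Sec:FW}.

\section{Intuitionistic arithmetic and provability predicates}\label{Sec:Pre}

The language $\LA$ of arithmetic has a symbol for each primitive recursive function.
The non-logical axioms of $\HA$ are the usual quantifier-free axioms for these symbols and the induction scheme.
The theory $\PA$ is $\HA$ with classical logic, and $\N$ is its standard model.
The classes $\Sigma_n$ and $\Pi_n$ consist of prenex formulas with quantifier-free matrices.
We write $\num{n}$ for the numeral of $n$, and $\gn{\varphi}$ for the numeral of the G\"odel number of $\varphi$.
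Finite sequences are identified with their codes.
The empty sequence is $\varepsilon$, concatenation is $\cat$, and $a \sqsubseteq b$ means that $a$ is an initial segment of $b$.
The sequence of $r$ zeros is $0^r$.
Let $\bit(l, r)$ be the coefficient of $2^l$ in the binary expansion of $r$.

\subsection{Intermediate logics}

Propositional formulas are built from variables $p_0, p_1, \ldots$ and $\bot$ by $\land$, $\lor$, and $\to$.
An \textit{intermediate logic} is a set $L$ of formulas with $\IPC \subseteq L \subseteq \CPC$ that is closed under Modus Ponens and substitution.
The theory $\HA(L)$ is $\HA$ together with the universal closures of all formulas $B(\varphi_1, \ldots, \varphi_m)$, where $B \in L$ and $\varphi_1, \ldots, \varphi_m$ are $\LA$-formulas.

Let $P$ be a finite set of variables.
A \textit{$P$-formula} is a formula whose variables are in $P$.
A \textit{prime $L$-theory} over $P$ is a set $w$ of $P$-formulas that contains all $P$-formulas of $L$, is closed under Modus Ponens, omits $\bot$, and contains $B$ or $C$ whenever it contains $B \lor C$.
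For a set $\Theta$ of $P$-formulas, let $W(L, P, \Theta)$ be the set of all prime $L$-theories over $P$ that include $\Theta$.
For $W = W(L, P, \Theta)$, a $P$-formula $B$, and $X, Y \subseteq W$, we define
\begin{align*}
	\val{B} & : = \{w \in W \mid B \in w\}, \\
	X \Rightarrow Y & : = \{w \in W \mid \text{every}\ v \in X\ \text{with}\ w \subseteq v\ \text{is in}\ Y\}.
\end{align*}
The following is the usual canonical model theorem (cf.~\cite{CZ}).

\begin{fact}\label{Can}
We have $\val{\bot} = \emptyset$, $\val{B \land C} = \val{B} \cap \val{C}$, $\val{B \lor C} = \val{B} \cup \val{C}$, and $\val{B \to C} = \val{B} \Rightarrow \val{C}$.
Also, $\val{B} = W$ if and only if $L \vdash \bigwedge \Theta_0 \to B$ for some finite $\Theta_0 \subseteq \Theta$.
\end{fact}

Thus the sets $\val{B}$ form a Heyting algebra, which we call $\HH$.

\subsection{Provability logics of numerations}

By a \textit{numeration} we mean a $\Sigma_1$ formula $\tau(x)$ such that $\HA$ proves that every axiom of $\HA$ satisfies $\tau$ (cf.~Feferman \cite{Fef}).
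Let $T_\tau$ be the intuitionistic theory axiomatized by the sentences $\varphi$ with $\N \models \tau(\gn{\varphi})$.
We say that $\tau$ is a numeration \textit{of} $T$ if $T_\tau$ and $T$ have the same theorems.
Let $\Prov_\tau(x)$ be the natural $\Sigma_1$ formula saying that $x$ is intuitionistically derivable from sentences satisfying $\tau$.
It satisfies the Hilbert--Bernays--L\"ob derivability conditions and the formalized L\"ob theorem over $\HA$.

Modal formulas are built as propositional formulas are, with the additional operator $\Box$.
An \textit{arithmetical interpretation} based on $\tau$ is a mapping $f$ from modal formulas to $\LA$-sentences that commutes with the propositional connectives and sends $\Box A$ to $\Prov_\tau(\gn{f(A)})$.
The \textit{provability logic} $\PL(\tau)$ consists of the modal formulas $A$ such that $T_\tau \vdash f(A)$ for all such $f$.

\subsection{Solovay functions}

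A \textit{state tree} is a primitive recursive set of finite sequences of numbers, called \textit{states}, that contains $\varepsilon$, is closed under initial segments, and in which every non-empty state has only finitely many extensions.
A \textit{child} of a state $a$ is a state of the form $a \cat (i)$.
Let $r(a)$ be the number of zeros at the end of $a$.

Given a state tree and a primitive recursive predicate $\Trig(b, y)$, we define a primitive recursive function $h$ by the recursion theorem:
\begin{itemize}
	\item $h(0) = \varepsilon$.
	\item $h(m+1)$ is the least child $b \leq m$ of $h(m)$ such that, for some $y \leq m$,
	\begin{enumerate}
		\item[(I)] $y$ is a $\PA$-proof of $\neg \lambda(\num{b})$, or
		\item[(II)] $\Trig(b, y)$ holds.
	\end{enumerate}
	If there is no such $b$, then $h(m+1) = h(m)$.
\end{itemize}
Here, $\lambda(x)$ is the formula $\exists m\, \forall m' \geq m\, (h(m') = x)$.
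For each $l$, let $\pi_l$ be the $\Pi_2$ sentence
\[
	\forall m\, \exists m' \bigl(\bit(l, r(h(m))) = 0 \to m < m' \land h(m') \neq h(m) \bigr).
\]
The definition of $\Trig$ may use the G\"odel numbers of these formulas.

\begin{prop}\label{Sol}
Let $a$ be a state and let $b$ be a child of $a$.
\begin{enumerate}
	\item $\PA + \lambda(\num{a}) \vdash \forall m\, (h(m) \sqsubseteq \num{a})$.
	\item $\PA + \lambda(\num{a}) \vdash \Con(\PA + \lambda(\num{b})) \land \neg \exists y\, \Trig(\num{b}, y)$.
	\item $\PA + \lambda(\num{a})$ proves $\pi_l$ if $\bit(l, r(a)) = 1$, and proves $\neg \pi_l$ otherwise.
	\item $\N \models \lambda(\num{c})$ for some state $c$. If $c \neq \varepsilon$, then $\N \models \exists y\, \Trig(\num{c}, y)$.
\end{enumerate}
\end{prop}
\begin{proof}
1. $\PA$ proves that $m \leq m'$ implies $h(m) \sqsubseteq h(m')$.

2. We argue in $\PA + \lambda(\num{a})$.
If some $y$ satisfied (I) or (II) for $b$, then $h(m+1) \neq a$ would hold for every $m \geq \max\{b, y\}$ with $h(m) = a$.
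This contradicts $\lambda(\num{a})$.

3. In $\PA + \lambda(\num{a})$, the function $h$ changes its value after $m$ if and only if $h(m) \neq a$.
Hence $\pi_l$ is equivalent to $\bit(l, r(\num{a})) \neq 0$.

4. Non-empty states have only finitely many extensions, so $h$ has a limit $c$.
Since $\PA$ is sound, it does not prove $\neg \lambda(\num{c})$.
Thus a move to $c$ can only have been caused by (II).
\end{proof}

\section{Kripke models of $\HA(L)$}\label{Sec:KM}

Let $M \subseteq M'$ be models of $\PA$.
We call $M'$ a \textit{conservative extension} of $M$ if, for every $X \subseteq (M')^k$ definable in $M'$, the set $X \cap M^k$ is definable in $M$.
Definability always allows parameters, so this relation is transitive.

The arithmetized completeness theorem says that if $M \models \PA$ believes a definable extension of $\PA$ to be consistent, then that theory has a model $M'$ whose domain and satisfaction relation are definable in $M$ (see \cite[Section 13.2]{Kay}).
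The map sending $d \in M$ to the value in $M'$ of the $d$-th numeral is an $M$-definable embedding.
Identifying $M$ with its image, we obtain the following.

\begin{fact}\label{AC}
Every model of $\PA + \Con(\PA + \varphi)$ has a conservative extension that satisfies $\PA + \varphi$.
\end{fact}

\begin{defn}
A \textit{tree of models} is a family $(M_a)_{a \in \mathcal{T}}$ of models of $\PA$, indexed by a finite set $\mathcal{T}$ of sequences with a $\sqsubseteq$-least element, such that $M_b$ is a conservative extension of $M_a$ whenever $a \sqsubseteq b$.
\end{defn}

Proposition \ref{Sol}.2 and Fact \ref{AC} give the following by induction along the tree.

\begin{prop}\label{Tree}
Let $c$ be a non-empty state such that $\PA + \lambda(\num{c})$ is consistent.
Then there is a tree of models, indexed by the states extending $c$, such that $M_a \models \lambda(\num{a})$ for each index $a$.
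\end{prop}

For the rest of this section, we fix an intermediate logic $L$, a finite set $P$ of variables, a non-empty set $W = W(L, P, \Theta)$, and a tree of models $(M_a)_{a \in \mathcal{T}}$.

\begin{defn}
An \textit{index map} is a mapping $w \mapsto a_w$ from $W$ into $\mathcal{T}$ such that
\[
	w \cap P \subseteq v \cap P \ \Longrightarrow \ a_w \sqsubseteq a_v.
\]
The \textit{associated Kripke model} has the frame $(W, \subseteq)$ and carries the structure $M_{a_w}$ at the node $w$.
\end{defn}

We fix an index map, and write $\Vdash$ for forcing in the associated Kripke model.

\begin{prop}\label{Low}
A $\Sigma_1$ sentence is forced at $w$ if and only if it is true in $M_{a_w}$.
A $\Pi_2$ sentence is forced at $w$ if and only if it is true in $M_{a_v}$ for all $v \supseteq w$.
\end{prop}
\begin{proof}
The inclusions between the models preserve and reflect atomic formulas.
Hence a quantifier-free formula with parameters is forced at $w$ exactly when it is true in $M_{a_w}$.
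Both statements now follow from the forcing clauses for the quantifiers.
\end{proof}

For $a \in \mathcal{T}$, let $W_a : = \{w \in W \mid a \sqsubseteq a_w\}$.
This set is upward closed.
Moreover, by the definition of an index map,
\[
	W_a = \bigcup_{w \in W_a} \val{\textstyle\bigwedge (w \cap P)}.
\]
Only finitely many different sets occur in this union, and so $W_a \in \HH$.
For an $\LA$-formula $\varphi(\vec{x})$ and a tuple $\vec{d}$ from $M_a$, we define
\[
	V_a(\varphi, \vec{d}) : = \{w \in W_a \mid w \Vdash \varphi(\vec{d})\}.
\]
The next proposition replaces the finiteness of the frame in Smory\'nski's argument.

\begin{prop}\label{Fin}
For every $\LA$-formula $\varphi(\vec{x})$ and $a \in \mathcal{T}$, the function $\vec{d} \mapsto V_a(\varphi, \vec{d})$ takes only finitely many values.
Each value belongs to $\HH$, and its preimage is definable in $M_a$.
\end{prop}
\begin{proof}
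We use induction on $\varphi$, for all $a$ simultaneously.
If $\varphi$ is atomic or $\bot$, then the value is $W_a$ or $\emptyset$ according to whether $M_a \models \varphi(\vec{d})$.
Conjunction and disjunction correspond to intersection and union.
Since $W_a$ is upward closed, we also have
\[
	V_a(\psi \to \chi, \vec{d}) = W_a \cap \bigl(V_a(\psi, \vec{d}) \Rightarrow V_a(\chi, \vec{d}) \bigr).
\]
So the statement is preserved by the connectives.

Suppose that the statement holds for $\psi(y, \vec{x})$.
For $b \in \mathcal{T}$ with $a \sqsubseteq b$, let $\mathcal{F}_b \subseteq \HH$ be the finite range of $V_b(\psi, \cdot)$.
For $\vec{d}$ from $M_a$, let
\[
	\mathcal{Y}_b(\vec{d}) : = \{V_b(\psi, d', \vec{d}) \mid d' \in M_b\} \subseteq \mathcal{F}_b.
\]
For every $v \in W_a$, the domain $M_{a_v}$ is the union of the $M_b$ such that $a \sqsubseteq b$ and $v \in W_b$.
Therefore the forcing clauses give
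\begin{align*}
	V_a(\exists y\, \psi, \vec{d}) & = \bigcup_{b \sqsupseteq a} \ \bigcup_{X \in \mathcal{Y}_b(\vec{d})} X, \\
	V_a(\forall y\, \psi, \vec{d}) & = W_a \cap \bigcap_{b \sqsupseteq a} \ \bigcap_{X \in \mathcal{Y}_b(\vec{d})} (W_b \Rightarrow X).
\end{align*}
These unions and intersections are finite, and so both values are in $\HH$.
Both values depend only on the family $(\mathcal{Y}_b(\vec{d}))_{b \sqsupseteq a}$, for which there are finitely many possibilities.

It remains to check definability.
For $X \in \mathcal{F}_b$, the set of tuples $\vec{d}$ from $M_b$ satisfying $\exists d'\, (V_b(\psi, d', \vec{d}) = X)$ is definable in $M_b$ by the induction hypothesis.
Since $M_b$ is a conservative extension of $M_a$, the condition $X \in \mathcal{Y}_b(\vec{d})$ on tuples from $M_a$ is definable in $M_a$.
The preimage of each value is a Boolean combination of finitely many such conditions.
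\end{proof}

\begin{thm}\label{Model}
Every node of the associated Kripke model forces $\HA(L)$.
\end{thm}
\begin{proof}
The quantifier-free axioms of $\HA$ are forced everywhere because they hold in every $M_a$.

For induction, let $w \in W$, $a = a_w$, and let $\vec{d}$ be from $M_a$.
Suppose that $w$ forces $\varphi(0, \vec{d})$ and $\forall y\, (\varphi(y, \vec{d}) \to \varphi(y+1, \vec{d}))$.
For $v \supseteq w$, the set $\{d' \in M_{a_v} \mid v \Vdash \varphi(d', \vec{d})\}$ is definable in $M_{a_v}$ by Proposition \ref{Fin}.
It contains $0$ and is closed under successor, and so it is all of $M_{a_v}$.
Hence $w \Vdash \forall y\, \varphi(y, \vec{d})$.

Finally, let $B(p_1, \ldots, p_m) \in L$ and let $\varphi_1(\vec{x}), \ldots, \varphi_m(\vec{x})$ be $\LA$-formulas.
Let $w$, $a$, and $\vec{d}$ be as above.
By Proposition \ref{Fin}, there are $P$-formulas $C_j$ with $V_a(\varphi_j, \vec{d}) = \val{C_j}$.
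By Fact \ref{Can} and induction on a formula $D(p_1, \ldots, p_m)$, we obtain for all $v \in W_a$
\[
	v \Vdash D(\varphi_1(\vec{d}), \ldots, \varphi_m(\vec{d})) \iff D(C_1, \ldots, C_m) \in v.
\]
Since $L$ is closed under substitution, $B(C_1, \ldots, C_m) \in w$.
Thus $w$ forces the given instance of $B$.
\end{proof}

It remains to express the variables by arithmetical sentences.
When $p_0, \ldots, p_{k-1} \in P$ and $k$ is understood, we put
\[
	r_w : = \sum \{2^l \mid l < k\ \text{and}\ p_l \in w\}.
\]
Then $r_w \leq 2^k - 1$, and $w \cap P \subseteq v \cap P$ implies $r_w \leq r_v$.

\begin{prop}\label{Var}
Suppose that the tree of models is as in Proposition \ref{Tree}, and that $r(a_w) = r_w$ for all $w \in W$.
Then, for $l < k$, we have $w \Vdash \pi_l$ if and only if $p_l \in w$.
\end{prop}
\begin{proof}
By Proposition \ref{Sol}.3, $M_{a_v} \models \pi_l$ if and only if $p_l \in v$.
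By Proposition \ref{Low}, $w \Vdash \pi_l$ if and only if $p_l \in v$ for all $v \supseteq w$, that is, $p_l \in w$.
\end{proof}

\section{Arithmetical completeness of intermediate logics}\label{Sec:dJ}

In this section, $L$ need not be recursively enumerable.

\begin{thm}[The uniform de Jongh theorem for intermediate logics]\label{UdJ}
There is a substitution $f$ of $\Pi_2$ sentences for the propositional variables such that, for every intermediate logic $L$ and every propositional formula $A$,
\[
	L \vdash A \iff \HA(L) \vdash f(A).
\]
\end{thm}
\begin{proof}
Let the states be $\varepsilon$ and the sequences $(k) \cat 0^r$ with $k \geq 1$ and $r \leq 2^k - 1$.
Let $\Trig$ be always false, and put $f(p_l) : \equiv \pi_l$.
By Proposition \ref{Sol}.4, $\lambda(\num{\varepsilon})$ is true.
Hence, by Proposition \ref{Sol}.2, $\PA + \lambda(\num{(k)})$ is consistent for every $k \geq 1$.

\begin{cl}\label{CLdJ}
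Let $k \geq 1$ and $P = \{p_0, \ldots, p_{k-1}\}$, and suppose that $W = W(L, P, \Theta)$ is non-empty.
Then $W$ carries an associated Kripke model in which $w \Vdash f(B) \iff B \in w$ holds for all $w \in W$ and all $P$-formulas $B$.
\end{cl}
\begin{proof}
Take the tree of models given by Proposition \ref{Tree} for $c = (k)$.
The mapping $a_w : = (k) \cat 0^{r_w}$ is an index map with $r(a_w) = r_w$.
The equivalence holds for variables by Proposition \ref{Var}, and it extends to all $P$-formulas by Fact \ref{Can}.
\end{proof}

The implication $(\Rightarrow)$ of the theorem is trivial.
Suppose $L \nvdash A$, and choose $k$ so that $A$ is a $P$-formula.
By Fact \ref{Can}, some $w \in W(L, P, \emptyset)$ omits $A$.
In the model of Claim \ref{CLdJ}, the node $w$ does not force $f(A)$, while it forces $\HA(L)$ by Theorem \ref{Model}.
Therefore $\HA(L) \nvdash f(A)$.
\end{proof}

\begin{cor}
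Every intermediate logic has the de Jongh property.
\end{cor}

\begin{cor}
Every non-trivial finitely generated Heyting algebra is isomorphic to the Lindenbaum sentence algebra of some extension of $\HA$.
\end{cor}
\begin{proof}
Assign the generators to $p_0, \ldots, p_{k-1}$, and let $\Theta$ be the set of all $P$-formulas with value $1$.
By Fact \ref{Can}, the algebra $\HH$ of $W(\IPC, P, \Theta)$ is isomorphic to the given one.
Let $T$ be the set of sentences forced at all nodes of the model of Claim \ref{CLdJ}.
The set of nodes forcing a sentence belongs to $\HH$ by Proposition \ref{Fin}, applied to the least index.
Every element of $\HH$ arises in this way by Claim \ref{CLdJ}.
So $\HH$ is isomorphic to the Lindenbaum algebra of $T$.
\end{proof}

The argument also applies to semi-classical theories.
Let $\Sigma_n\text{-}\mathsf{LEM}$ be the scheme $\varphi \lor \neg \varphi$ for $\Sigma_n$ formulas $\varphi$.
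For $n \geq 1$, it implies Markov's principle for primitive recursive predicates.

\begin{thm}\label{Semi}
Let $n \geq 1$ and let $L$ be an intermediate logic.
If $L \nvdash A$, then some arithmetical instance of $A$ is unprovable in $\HA(L) + \Sigma_n\text{-}\mathsf{LEM}$.
\end{thm}
\begin{proof}
Let $[n] \varphi$ be the $\Sigma_{n+1}$ sentence saying that $\varphi$ is provable from $\PA$ and the true $\Pi_n$ sentences.
This predicate satisfies the derivability conditions and the formalized L\"ob theorem over $\PA$ (see \cite{Bek}).
If $M \models \PA + \neg [n] \neg \varphi$, then the arithmetized completeness theorem gives a conservative extension $M' \models \PA + \varphi$ that satisfies all $\Pi_n$ formulas with parameters that are true in $M$.
Such an extension is $\Sigma_n$-elementary.

Let $\sigma_0$ be $0 = 1$, let $\sigma_{j+1}$ be $[n] \sigma_j$, and let $\eta_j$ be $\sigma_{j+1} \land \neg \sigma_j$.
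Every $\sigma_j$ is false.
Also, $\PA$ proves $\sigma_j \to \sigma_{j+1}$ and, by L\"ob's theorem, $\neg \sigma_{j+1} \to \neg [n] \neg \eta_j$.

Let $A$ be a $P$-formula for $P = \{p_0, \ldots, p_{k-1}\}$, and put $N = 2^k - 1$.
By the above, $\PA + \eta_N$ is consistent, and there is a chain $M_0 \subseteq \cdots \subseteq M_N$ of conservative $\Sigma_n$-elementary extensions with $M_r \models \PA + \eta_{N-r}$.
We regard it as a tree of models indexed by the sequences $0^r$.
Consider the Kripke model on $W(L, P, \emptyset)$ associated with $a_w : = 0^{r_w}$.
It forces $\HA(L)$ by Theorem \ref{Model}.

By elementarity and induction on the quantifier prefix, a $\Sigma_n$ or $\Pi_n$ formula with parameters is forced at $w$ if and only if it is true in $M_{r_w}$.
The same then holds for $\Sigma_{n+1}$ formulas.
A $\Sigma_n$ formula false at $w$ remains false above $w$, and so $\Sigma_n\text{-}\mathsf{LEM}$ is forced.
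For $l < k$, put
\[
	\alpha_l : \equiv \bigwedge \{\sigma_{N-r+1} \to \sigma_{N-r} \mid r \leq N\ \text{and}\ \bit(l, r) = 0\}.
\]
A node $v$ forces $\sigma_{N-r+1}$ without forcing $\sigma_{N-r}$ exactly when $r_v = r$.
Hence $w \Vdash \alpha_l$ if and only if $\bit(l, r_v) = 1$ for all $v \supseteq w$, that is, $p_l \in w$.
By Fact \ref{Can}, some node does not force $A(\alpha_0, \ldots, \alpha_{k-1})$.
\end{proof}

\section{Modal logics over intermediate logics}\label{Sec:ML}

For an intermediate logic $L$, the axioms of $\iGL(L)$ are all modal instances of theorems of $L$ and the schemes
\[
	\Box(A \to B) \to (\Box A \to \Box B), \quad \Box A \to \Box \Box A, \quad \Box(\Box A \to A) \to \Box A.
\]
Its rules are Modus Ponens and Necessitation.
Thus $\iGL(\IPC) = \iGL$ and $\iGL(\CPC) = \GL$.

This logic is not arithmetically complete in general.
The reason is that $\HA$ can speak about the order in which proofs appear, and $L$ applies to such statements too.
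Let $\mathrm{Seq}_n$ be the set of all repetition-free sequences from $\{1, \ldots, n\}$.
For variables $u_1, \ldots, u_n$ and $q_s$ ($s \in \mathrm{Seq}_n$), let $\Ord(\vec{u}, \vec{q})$ be the conjunction of the following formulas, where $s \in \mathrm{Seq}_n$ and $i, j$ range over the numbers in $\{1, \ldots, n\}$ not occurring in $s$:
\begin{description}
	\item [O1:] $q_\varepsilon$.
	\item [O2:] $q_{s \cat (i)} \to q_s \land u_i$.
	\item [O3:] $\neg (q_{s \cat (i)} \land q_{s \cat (j)})$ for $i \neq j$.
	\item [O4:] $q_s \land u_i \to \bigvee_{j} q_{s \cat (j)}$.
\end{description}
The variable $q_s$ is to be read as ``the list of the $u_i$, in the order in which they become true, begins with $s$''.

\begin{defn}
The logic $\iGLO(L)$ is obtained from $\iGL(L)$ by adding the rule
\[
	\textsc{Ord} \quad \dfrac{\Ord(\Box C_1, \ldots, \Box C_n, \vec{q}) \to D}{D},
\]
where the variables $\vec{q}$ are distinct and do not occur in $C_1, \ldots, C_n, D$.
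\end{defn}

\begin{prop}[The arithmetical soundness of $\iGLO(L)$]\label{Sound}
If $\tau$ is a numeration such that $T_\tau$ contains $\HA(L)$, then $\iGLO(L) \subseteq \PL(\tau)$.
\end{prop}
\begin{proof}
Only the rule \textsc{Ord} needs an argument.
Suppose that its premise is in $\PL(\tau)$, and let $f$ be an arithmetical interpretation.
Let $g(z)$ list those $i$ for which the $\Sigma_1$ sentence $f(\Box C_i)$ has a witness $\leq z$, in increasing order of least witnesses, with ties broken by $i$.
The function $g$ is primitive recursive, and $\HA$ proves that $z \leq z'$ implies $g(z) \sqsubseteq g(z')$.

Let $f'$ agree with $f$ except that $f'(q_s)$ is $\exists z\, (\num{s} \sqsubseteq g(z))$.
Then $f'(C_i) \equiv f(C_i)$ and $f'(D) \equiv f(D)$.
The $f'$-images of \textbf{O1} and \textbf{O2} are evidently provable in $\HA$.
That of \textbf{O3} follows from the comparability of the values of $g$.
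For \textbf{O4}, take $z$ so large that $g(z)$ extends $s$ and contains $i$.
Hence $T_\tau \vdash f(D)$.
\end{proof}

Let $\KC$ be the logic $\IPC + (\neg p \lor \neg \neg p)$.

\begin{prop}
The formula $(\Box p \to \Box q) \lor (\Box q \to \Box p)$ is provable in $\iGLO(\KC)$ but not in $\iGL(\KC)$.
\end{prop}
\begin{proof}
We reason in $\KC$ from $\Ord(u_1, u_2, \vec{q})$.
Each of $u_1$ and $u_2$ implies $q_{(1)} \lor q_{(2)}$.
If $\neg q_{(1)}$, then $u_1 \to u_2$.
If $\neg \neg q_{(1)}$, then $\neg q_{(2)}$, and so $u_2 \to u_1$.
The first statement now follows by \textsc{Ord}.

For the second, take the partial order consisting of a diamond $w < v_1, v_2 < t$ and two isolated points $x_1, x_2$.
Let $R$ consist of the pairs $(w, x_i)$ and $(v_i, x_i)$ for $i = 1, 2$.
Let a point force $\Box A$ if all of its $R$-successors force $A$.
Forcing is persistent.
Each point lies below exactly one maximal point, and $x_1, x_2$ force all boxed formulas.
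It follows that all theorems of $\iGL(\KC)$ are forced everywhere.
If $p$ holds only at $x_1$ and $q$ holds only at $x_2$, then $w$ does not force the formula.
\end{proof}

Next, we reduce modal questions to propositional ones.
Let $A$ be a modal formula whose variables are among $p_0, \ldots, p_{k-1}$, and let $\Box B_1, \ldots, \Box B_n$ be its distinct boxed subformulas.
Take new variables $u_1, \ldots, u_n$ and $q_s$ ($s \in \mathrm{Seq}_n$), and let $P_A$ consist of these and $p_0, \ldots, p_{k-1}$.
For a subformula $D$ of $A$, let $D^\circ$ be the result of replacing each outermost boxed subformula $\Box B_i$ of $D$ by $u_i$.
For $\beta \subseteq \{1, \ldots, n\}$, $i \in \{1, \ldots, n\} \setminus \beta$, and a family $\DD$ of subsets of $\{1, \ldots, n\}$, we define
\begin{align*}
	G_\beta & : \equiv \bigwedge_{j \in \beta} u_j \to \bigvee_{j \notin \beta} u_j, \\
	F_{\beta, i} & : \equiv \bigwedge_{j \in \beta} (B_j^\circ \land u_j) \land u_i \to B_i^\circ, \\
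	\Theta(\DD) & : \equiv \Ord(\vec{u}, \vec{q}) \land \bigwedge_{\beta \in \DD} G_\beta.
\end{align*}
Starting from $\DD = \emptyset$, we add $\beta$ to $\DD$ whenever $L \vdash \Theta(\DD) \to F_{\beta, i}$ for some $i \notin \beta$, and continue until nothing more can be added.
Let $\DD_A$ be the resulting family, and let $\Theta_A : \equiv \Theta(\DD_A)$.
Then
\begin{equation}\label{Good}
	\beta \notin \DD_A \ \text{and} \ i \notin \beta \ \Longrightarrow \ L \nvdash \Theta_A \to F_{\beta, i}.
\end{equation}
If $L$ is decidable, then $\DD_A$ is computable from $A$.

\begin{prop}\label{Red}
If $L \vdash \Theta_A \to A^\circ$, then $\iGLO(L) \vdash A$.
\end{prop}
\begin{proof}
Let $F^\ast$ denote the result of substituting $\Box B_i$ for each $u_i$ in $F$.
We show that $\iGLO(L) \vdash G_\beta^\ast$ for each $\beta \in \DD_A$, by induction on the stage at which $\beta$ is added.
Suppose $L \vdash \Theta(\DD) \to F_{\beta, i}$, where $\DD$ consists of sets added earlier.
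By substitution and the induction hypothesis, $\iGLO(L) \vdash \Ord(\vec{u}, \vec{q})^\ast \to F_{\beta, i}^\ast$.
By \textsc{Ord},
\[
	\iGLO(L) \vdash \bigwedge_{j \in \beta} (B_j \land \Box B_j) \to (\Box B_i \to B_i).
\]
Necessitation and the first two modal schemes give $\bigwedge_{j \in \beta} \Box B_j \to \Box(\Box B_i \to B_i)$.
L\"ob's scheme then gives $\bigwedge_{j \in \beta} \Box B_j \to \Box B_i$, and hence $G_\beta^\ast$.

Since $(A^\circ)^\ast \equiv A$, the assumption now yields $\iGLO(L) \vdash \Ord(\vec{u}, \vec{q})^\ast \to A$.
One more application of \textsc{Ord} gives $A$.
\end{proof}

\begin{prop}\label{Hist}
Let $w$ be a prime $L$-theory over $P_A$ containing $\Theta_A$, and let $\beta_w : = \{i \mid u_i \in w\}$.
\begin{enumerate}
	\item $\beta_w \notin \DD_A$.
	\item There is an enumeration $s_w \in \mathrm{Seq}_n$ of $\beta_w$ such that $q_s \in w \iff s \sqsubseteq s_w$ for all $s$.
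\end{enumerate}
\end{prop}
\begin{proof}
1. Otherwise $G_{\beta_w} \in w$, and primeness gives $u_j \in w$ for some $j \notin \beta_w$.

2. The set $\{s \mid q_s \in w\}$ is non-empty by \textbf{O1}, closed under initial segments by \textbf{O2}, and linearly ordered by \textbf{O3}.
Let $s_w$ be its longest element.
Its entries are in $\beta_w$ by \textbf{O2}.
They exhaust $\beta_w$ by \textbf{O4} and primeness.
\end{proof}

\section{Arithmetical completeness of $\iGLO(L)$}\label{Sec:AC}

We now prove the converse of Proposition \ref{Sound}.
As in \cite{KK}, we define the provability predicate together with the Solovay function.
When the function records that $\Box B_i$ is to be true, the interpretation of $B_i$ becomes an axiom.
When a proof appears that conflicts with the record, the second trigger moves the function.
We will show that nothing moves in $\N$, so that the numerated theory is just $\HA(L)$.

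\begin{thm}\label{Main}
Let $L$ be a recursively enumerable intermediate logic.
Let $\mathcal{A}$ be a recursively enumerable set of pairs of the form $(A, \DD_A)$ with $L \nvdash \Theta_A \to A^\circ$.
Then there are a numeration $\tau$ of $\HA(L)$ and an arithmetical interpretation $f$ based on $\tau$ such that $\HA(L) \nvdash f(A)$ for all $(A, \DD_A) \in \mathcal{A}$.
\end{thm}
\begin{proof}
Fix a numeration $\ell$ of $\HA(L)$.
Take a primitive recursive set $I$ of positive numbers and a primitive recursive function on $I$ whose range is $\mathcal{A}$.
Each $e \in I$ thus determines $A$, $\DD_A$, $k$, $n$, $B_1, \ldots, B_n$, and $N : = 2^k - 1$.

The states are $\varepsilon$ and the sequences $(e, x_1, \ldots, x_m)$ with $m \geq 0$ such that
\begin{itemize}
	\item $e \in I$ and $x_1, \ldots, x_m \in \{0, \ldots, n\}$,
	\item no non-zero number occurs twice among $x_1, \ldots, x_m$, and
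	\item there are at most $N$ consecutive zeros.
\end{itemize}
This is a state tree.
When we speak of a non-empty state, the symbols $A$, $B_i$, and so on refer to its first entry.
Let $\beta(a)$ be the set of non-zero numbers among the entries $x_1, \ldots, x_m$ of $a$, and let $\beta(\varepsilon) = \emptyset$.

We define $h$, $\tau$, and $f$ simultaneously by the recursion theorem.
\begin{itemize}
	\item $f$ is the arithmetical interpretation based on $\tau$ with $f(p_l) \equiv \pi_l$.
	\item $\tau(x)$ is a $\Sigma_1$ form of
	\[
		\ell(x) \lor \exists m\, \exists i \in \beta(h(m))\, \bigl(x = \gn{f(B_i)} \bigr),
	\]
	where $B_i$ refers to the state $h(m)$.
	\item $\Trig(b, y)$ holds if and only if $b$ is a state $a \cat (i)$ with $a \neq \varepsilon$, $i \neq 0$, and $\beta(a) \notin \DD_A$, and $y$ is a witness of the $\Sigma_1$ sentence
	\[
		\Prov_\ell \Bigl(\gn{\textstyle\bigwedge_{j \in \beta(a)} f(B_j) \to f(B_i)} \Bigr).
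	\]
\end{itemize}
The function $h$ depends on $\tau$ and $f$ only through G\"odel numbers, so this definition is legitimate.

\begin{cl}\label{CL1}
Let $a$ be a non-empty state with $\beta(a) \notin \DD_A$, and let $1 \leq i \leq n$.
Then $\PA + \lambda(\num{a})$ proves $f(\Box B_i)$ if $i \in \beta(a)$, and proves $\neg f(\Box B_i)$ otherwise.
\end{cl}
\begin{proof}
We argue in $\PA + \lambda(\num{a})$.
By Proposition \ref{Sol}.1, the sentences satisfying $\tau$ are those satisfying $\ell$ together with the $f(B_j)$ for $j \in \beta(a)$.
This settles the case $i \in \beta(a)$.

Let $i \notin \beta(a)$, so that $b = a \cat (i)$ is a child of $a$.
If $\Prov_\tau(\gn{f(B_i)})$ held, then the deduction theorem would give $\exists y\, \Trig(\num{b}, y)$.
This contradicts Proposition \ref{Sol}.2.
\end{proof}

\begin{cl}\label{CL2}
Let $c$ be a non-empty state such that $r(c) = 0$ and $\PA + \lambda(\num{c})$ is consistent.
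Suppose that
\[
	W = W \bigl(L, P_A, \{\Theta_A\} \cup \{u_j \mid j \in \beta(c)\} \bigr)
\]
is non-empty.
Then $W$ carries a Kripke model of $\HA(L)$ in which $w \Vdash f(D) \iff D^\circ \in w$ holds for all $w \in W$ and all subformulas $D$ of $A$.
\end{cl}
\begin{proof}
Take the tree of models given by Proposition \ref{Tree} for $c$.
For $w \in W$, let $(j_1, \ldots, j_m)$ be obtained from the sequence $s_w$ of Proposition \ref{Hist} by deleting the members of $\beta(c)$.
We put
\[
	a_w : = c \cat 0^N \cat (j_1) \cat \cdots \cat 0^N \cat (j_m) \cat 0^{r_w}.
\]
Since $c$ does not end with $0$, this is a state.
It satisfies $\beta(a_w) = \beta_w$ and $r(a_w) = r_w$.

We check that $w \mapsto a_w$ is an index map.
Suppose $w \cap P_A \subseteq v \cap P_A$.
Then $q_{s_w} \in v$, and so $s_w \sqsubseteq s_v$.
The same relation holds after the deletions.
If the two shortened sequences are equal, then $a_w \sqsubseteq a_v$ because $r_w \leq r_v$.
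If they are not, then $a_w \sqsubseteq a_v$ because $r_w \leq N$.

The associated Kripke model forces $\HA(L)$ by Theorem \ref{Model}.
We prove the equivalence by induction on $D$.
For variables, it is Proposition \ref{Var}.
The propositional connectives are handled by Fact \ref{Can}.
Let $D$ be $\Box B_i$.
By Proposition \ref{Low}, $w$ forces the $\Sigma_1$ sentence $f(\Box B_i)$ if and only if $M_{a_w} \models f(\Box B_i)$.
We have $M_{a_w} \models \lambda(\num{a_w})$, and $\beta(a_w) \notin \DD_A$ by Proposition \ref{Hist}.1.
So, by Claim \ref{CL1}, $M_{a_w} \models f(\Box B_i)$ if and only if $i \in \beta_w$, that is, $u_i \in w$.
\end{proof}

\begin{cl}\label{CL3}
$\N \models \lambda(\num{\varepsilon})$.
\end{cl}
\begin{proof}
Suppose that the limit $c$ of $h$ is non-empty.
By Proposition \ref{Sol}.4, $c$ has the form $a \cat (i)$ with $a \neq \varepsilon$ and $i \neq 0$, the set $\beta = \beta(a)$ is not in $\DD_A$, and
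\begin{equation}\label{Conflict}
	\HA(L) \vdash \bigwedge_{j \in \beta} f(B_j) \to f(B_i).
\end{equation}
Since $c$ is a state, $i \notin \beta$.
By (\ref{Good}) and Fact \ref{Can}, there is a prime $L$-theory $w$ over $P_A$ that contains $\Theta_A$, $u_i$, and all $B_j^\circ$ and $u_j$ for $j \in \beta$, but omits $B_i^\circ$.

Now $r(c) = 0$ and $\beta(c) = \beta \cup \{i\}$, and $\PA + \lambda(\num{c})$ is consistent because it is true.
So Claim \ref{CL2} applies to $c$, and $w$ is a node of the resulting model of $\HA(L)$.
This node forces $f(B_j)$ for all $j \in \beta$, but does not force $f(B_i)$.
This contradicts (\ref{Conflict}).
\end{proof}

By Claim \ref{CL3}, $h$ is constantly $\varepsilon$ in $\N$.
Hence $\tau$ and $\ell$ define the same set in $\N$, and $\tau$ is a numeration of $\HA(L)$.

Let $(A, \DD_A) \in \mathcal{A}$ be the pair determined by $e \in I$, and put $c = (e)$.
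By Claim \ref{CL3} and Proposition \ref{Sol}.2, $\PA + \lambda(\num{c})$ is consistent.
Also, $r(c) = 0$ and $\beta(c) = \emptyset$.
Since $L \nvdash \Theta_A \to A^\circ$, some prime $L$-theory over $P_A$ contains $\Theta_A$ and omits $A^\circ$.
By Claim \ref{CL2}, it is a node of a model of $\HA(L)$ at which $f(A)$ is not forced.
We conclude $\HA(L) \nvdash f(A)$.
\end{proof}

\begin{cor}[The arithmetical completeness of $\iGLO(L)$]\label{ACT}
Let $L$ be a recursively enumerable intermediate logic.
For any modal formula $A$, the following are equivalent:
\begin{enumerate}
	\item $\iGLO(L) \vdash A$.
	\item $A \in \PL(\tau)$ for every numeration $\tau$ of an extension of $\HA(L)$.
	\item $A \in \PL(\tau)$ for every numeration $\tau$ of $\HA(L)$.
	\item $L \vdash \Theta_A \to A^\circ$.
\end{enumerate}
\end{cor}
\begin{proof}
The implication $(1 \Rightarrow 2)$ is Proposition \ref{Sound}, and $(2 \Rightarrow 3)$ is trivial.
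If 4 fails, then Theorem \ref{Main} applied to $\mathcal{A} = \{(A, \DD_A)\}$ shows that 3 fails.
Finally, $(4 \Rightarrow 1)$ is Proposition \ref{Red}.
\end{proof}

\begin{cor}[The uniform arithmetical completeness of $\iGLO(L)$]\label{UACT}
Let $L$ be a decidable intermediate logic.
Then $\iGLO(L)$ is decidable.
Moreover, there are a numeration $\tau$ of $\HA(L)$ and an arithmetical interpretation $f$ based on $\tau$ such that, for every modal formula $A$,
\[
	\iGLO(L) \vdash A \iff \HA(L) \vdash f(A).
\]
In particular, $\PL(\tau) = \iGLO(L)$.
\end{cor}
\begin{proof}
The family $\DD_A$ is computable from $A$, and so clause 4 of Corollary \ref{ACT} is decidable.
Apply Theorem \ref{Main} to the set of all pairs $(A, \DD_A)$ for which that clause fails, and use Proposition \ref{Sound}.
\end{proof}

For many familiar logics, the rule \textsc{Ord} is redundant.
We call a Kripke frame \textit{tree-like} if the predecessors of each point are linearly ordered.

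\begin{cor}
Let $L$ be a recursively enumerable intermediate logic that is the logic of a class of tree-like frames.
Then $\iGLO(L) = \iGL(L)$.
In particular, $\iGL$ is the intersection of the provability logics of all numerations of extensions of $\HA$, and it is the provability logic of a numeration of $\HA$.
\end{cor}
\begin{proof}
Consider a persistent valuation of $u_1, \ldots, u_n$ on a tree-like frame.
For a point $w$ forcing $u_i$, let $Z_i(w)$ be the set of points $v \leq w$ forcing $u_i$.
These sets are final segments of a chain, and so they are linearly ordered by inclusion.
Let $s_w$ list the $i$ with $w \Vdash u_i$ in decreasing order of $Z_i(w)$, with ties broken by $i$.
Then $w \leq w'$ implies $s_w \sqsubseteq s_{w'}$.
Let $q_s$ be true at $w$ if and only if $s \sqsubseteq s_w$.
This valuation is persistent and makes $\Ord(\vec{u}, \vec{q})$ true everywhere.

Consequently, if $F$ is a propositional formula not containing $\vec{q}$ and $L \vdash \Ord(\vec{u}, \vec{q}) \to F$, then $L \vdash F$.
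Using this fact before each substitution in the proof of Proposition \ref{Red}, we avoid all applications of \textsc{Ord}.
So clause 4 of Corollary \ref{ACT} implies $\iGL(L) \vdash A$, which proves the first statement.
The second follows from Corollaries \ref{ACT} and \ref{UACT}, because $\IPC$ is decidable and is the logic of finite trees.
\end{proof}

\section{Future Work}\label{Sec:FW}

The numerations of Theorem \ref{Main} acquire new axioms in non-standard models, and our proof depends on this.
It therefore does not determine the provability logic of the usual numeration of $\HA(L)$, which for $L = \IPC$ is strictly larger than $\iGLO(L)$.
Also, Corollary \ref{UACT} uses the decidability of $L$ to enumerate the pairs $(A, \DD_A)$.

\begin{prob}\leavevmode
\begin{enumerate}
	\item What is the provability logic of the usual numeration of $\HA(\KC)$?
	\item For every recursively enumerable $L$, is there a single numeration $\tau$ of $\HA(L)$ with $\PL(\tau) = \iGLO(L)$?
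\end{enumerate}
\end{prob}

The proof of Proposition \ref{Fin} is specific to first-order quantification over classical structures.
It does not cover set quantifiers, whose range contains objects with arbitrary truth values.

\begin{prob}
Does every intermediate logic have the de Jongh property with respect to second-order Heyting Arithmetic with full comprehension?
\end{prob}

\end{document}
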